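# A short proof of the spectral dimension formula for Kreĭn–Feller operators of weak Gibbs measures with overlaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesseböhmer and Niemann proved that the Kreĭn–Feller operator of a weak Gibbs measure for a $\mathcal C^1$-IFS has a spectral dimension, whatever the overlaps. It is the fixed point of the $L^q$-spectrum and, under the open set condition, the zero of a pressure function. We give a short, self-contained proof. A smoothed eigenvalue counting function is concave in the measure, so it satisfies a renewal inequality even when cylinders overlap. Neither the existence of the $L^q$-spectrum as a limit nor any multifractal analysis is needed. We also give a short proof of their spectral asymptotics for Gibbs measures.

## 1. Introduction and statement of main results

We study the Dirichlet eigenvalues of the Kreĭn–Feller operator $\Delta_\varrho$, where $\varrho$ is a weak Gibbs measure for an iterated function system (IFS) on $[0,1]$. The precise setting is given in Sections 2 and 4. Such operators go back to Kreĭn and to Feller [Fel57]. For self-similar measures under the open set condition (OSC), the growth of their eigenvalues was determined by Fujita [Fuj87] and by Solomyak and Verbitsky [SV95]. General measures were treated by Kesseböhmer and Niemann [KN22a].

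Write $N_\varrho(x)$ for the number of Dirichlet eigenvalues of $\Delta_{\varrho|_{(0,1)}}$ in $[0,x]$, and put

$$\underline s_\varrho:=\liminf_{x\to\infty}\frac{\log N_\varrho(x)}{\log x},\qquad \overline s_\varrho:=\limsup_{x\to\infty}\frac{\log N_\varrho(x)}{\log x}.$$

When these agree, their value is the *spectral dimension* $s_{\varrho|_{(0,1)}}$.

Let $\mathcal D_n$ be the set of intervals $((k-1)2^{-n},k2^{-n}]$, $k\in\mathbb Z$, of positive $\varrho$-measure. For $q\ge0$ set

$$\beta_n(q):=\frac1{\log 2^n}\log\sum_{Q\in\mathcal D_n}\varrho(Q)^q .$$

The *$L^q$-spectrum* is $\beta_\varrho:=\limsup_n\beta_n$. Each $\beta_n$ has a unique fixed point $q_n\in[0,1)$, and we define

$$q_\varrho:=\limsup_{n\to\infty}q_n .$$

The purpose of this note is to reprove the following result.

**Theorem 1.1** ([KN22b, Theorem 1.1]). *For every weak Gibbs measure $\varrho$ of a non-trivial $\mathcal C^1$-IFS on $[0,1]$, overlaps being allowed,*

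$$\underline s_\varrho=\overline s_\varrho=q_\varrho .$$

*If the IFS satisfies the OSC, then $q_\varrho=z_\varrho$, the unique zero of the pressure function (4.2).*

We allow any feasible open set in the OSC, whereas [KN22b] works with $(0,1)$. The same preparations also give the finer asymptotics for Gibbs measures. As usual, $\asymp$ means that the ratio of the two sides stays between positive constants.

**Theorem 1.2** ([KN22b, Theorem 1.7]). *Suppose in addition that the potential is Hölder continuous, the maps are $\mathcal C^{1+\gamma}$, and the OSC holds with feasible open set $(0,1)$. Then $N_\varrho(x)\asymp x^{z_\varrho}$ for large $x$.*

**Remark 1.3.** The explicit formula for dimensionally regular self-similar measures in [KN22b, Theorem 1.5] comes from inserting the expression of Barral and Feng [BF21] for $\beta_\varrho$ into Theorem 1.1. That step is unchanged.

The original proof of Theorem 1.1 has three parts.

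- It shows that $\beta_\varrho$ exists as a limit, building on Peres and Solomyak [PS00] and Feng [Fen07].
- It passes to eigenvalues through the general theory of [KN22a], which rests on partition entropies, coarse multifractal spectra and large deviations.
- It treats the OSC by a separate spectral argument with generalized Kreĭn–Feller operators.

The higher-dimensional theory in [KN26] likewise goes through the existence of a partition function as a limit.

We work instead with the eigenvalues $\lambda^k_\mu$ of a measure $\mu$ directly, through

$$F_\mu(x):=\sum_k\min\{1,x/\lambda^k_\mu\}.$$

Unlike $N_\mu(x)$, this is a concave function of $\mu$. Near a dyadic interval, $\varrho$ dominates a mixture of small copies of itself. By concavity the mixture can be estimated one copy at a time, however the copies overlap. The result is the renewal inequality of Proposition 5.2, which at a single well-chosen scale gives the lower bound for all large $x$. The upper bound comes from testing on the Faber–Schauder basis.

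Several ingredients are borrowed. Merging overlapping cylinders by concavity is the idea of [PS00], where it is applied to the sums $\sum_Q\varrho(Q)^q$. Lemma 2.1 is the trace inequality of Peierls [Pei38]. The bound $\overline s_\varrho\le q_\varrho$ is due to [KN22a], and estimating eigenvalue sums by dyadic sums of a measure is familiar from Luecking's work on Toeplitz operators [Lue87]. The volume argument in Section 5.1 goes back to Hutchinson [Hut81], and Section 5.3 uses classical bracketing along a stopping-time partition, as in [KL01]. Endo [End26] has used a different smoothing of $N_\mu$, the Riesz mean, in a renewal equation for separated self-similar measures in higher dimensions. We know of no earlier use of the concavity of $F_\mu$ to handle overlaps.

No result of these papers is assumed. We use only textbook facts: the spectral theorem and min–max principle for compact operators, completeness of the Haar system and, for the statements involving pressure, the Schauder–Tychonoff theorem.

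## 2. Dirichlet forms and a concave counting function

Let $\Lambda$ be Lebesgue measure, $\mu$ a finite Borel measure on $[0,1]$, and $J\subset[0,1]$ a compact interval of positive length. We extend functions in $H^1_0(J)$ by zero and use the inner product $\mathcal E(f,g):=\int f'g'\,d\Lambda$. Since $H_0^1(J)$ embeds compactly in $\mathcal C(J)$, the identity

$$\mathcal E(Gf,g)=\int fg\,d\mu,\qquad f,g\in H_0^1(J),$$

defines a compact non-negative operator $G$. It does not see mass at the endpoints of $J$.

The kernel of $G$ consists of the functions vanishing on $\operatorname{supp}\mu$. Its orthogonal complement consists of the functions that are affine on each component of $J\setminus\operatorname{supp}\mu$, and this is the form domain of the Dirichlet Kreĭn–Feller operator on $J$. On that domain the eigenvalue equation, $\mathcal E(f,g)=\lambda\int fg\,d\mu$ for all $g$, reads $f=\lambda Gf$. Hence the Dirichlet eigenvalues $\lambda^1_{\mu,J}\le\lambda^2_{\mu,J}\le\cdots$ are the reciprocals of the non-zero eigenvalues of $G$.

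By the min–max principle, their counting function is, for $x>0$,

$$N_{\mu,J}(x)=\max\Big\{\dim V:\ V\subset H_0^1(J)\text{ a subspace},\ \ \mathcal E(f,f)\le x\int f^2d\mu\ \text{ for all }f\in V\Big\}.\tag{2.1}$$

We introduce the non-decreasing function

$$F_{\mu,J}(x):=\sum_k\min\{1,x/\lambda^k_{\mu,J}\}=\int_1^\infty N_{\mu,J}(xy)\,\frac{dy}{y^2}.\tag{2.2}$$

The equality follows by integrating one eigenvalue at a time. The index $J$ is omitted when $J=[0,1]$.

**Lemma 2.1** (Peierls). *If $h:[0,\infty)\to[0,\infty)$ is continuous and concave with $h(0)=0$, then*

$$\sum_k h\big(1/\lambda^k_{\mu,J}\big)=\min_{(e_j)}\ \sum_j h\Big(\int e_j^2\,d\mu\Big),$$

*where the minimum runs over all orthonormal bases of $H^1_0(J)$.*

*Proof.* Let $(v_k)$ be an orthonormal basis with $Gv_k=\alpha_kv_k$. This basis gives equality. For any orthonormal basis $(e_j)$, the numbers $c_{jk}:=\mathcal E(e_j,v_k)^2$ have all row and column sums equal to $1$, and $\int e_j^2\,d\mu=\sum_kc_{jk}\alpha_k$. By Jensen's inequality,

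$$\sum_jh\Big(\int e_j^2\,d\mu\Big)\ge\sum_{j,k}c_{jk}h(\alpha_k)=\sum_kh(\alpha_k).\qquad\square$$

**Lemma 2.2.** *The following hold for all $x>0$.*

1. *(Concavity.) Suppose $\mu\ge\sum_uw_u\mu_u$ for finitely many measures $\mu_u$ and weights $w_u>0$, and let $w:=\sum_uw_u$. Then*
$$F_{\mu,J}(x)\ge\sum_u\frac{w_u}{w}\,F_{\mu_u,J}(wx).$$
2. *(Bracketing.) If $J_1,\dots,J_m\subset[0,1]$ have disjoint interiors, then $N_\mu(x)\ge\sum_iN_{\mu,J_i}(x)$. The same holds for $F$.*
3. *(Scaling.) If $T:[0,1]\to J$ is $\mathcal C^1$ with $|T'|\ge r>0$, then $N_{\mu\circ T^{-1},J}(x)\ge N_\mu(rx)$. The same holds for $F$.*

*Proof.* (1) Since $\min\{1,\cdot\}$ is non-decreasing and concave, every $e\in H^1_0(J)$ satisfies

$$\min\Big\{1,\,x\int e^2d\mu\Big\}\ge\sum_u\frac{w_u}{w}\min\Big\{1,\,wx\int e^2d\mu_u\Big\}.$$

Sum this over an eigenbasis for $\mu$, and apply Lemma 2.1 to each $\mu_u$.

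By (2.2), it suffices to prove (2) and (3) for $N$.

(2) The spaces $H^1_0(J_i)$ are mutually orthogonal both for $\mathcal E$ and in $L^2_\mu$. So a direct sum of subspaces admissible in (2.1) for the $J_i$ is admissible for $[0,1]$.

(3) For $f\in H^1_0([0,1])$, let $g:=f\circ T^{-1}$ on $T([0,1])$ and $g:=0$ elsewhere. The map $f\mapsto g\in H_0^1(J)$ is linear and injective, and

$$\mathcal E(g,g)=\int\frac{(f')^2}{|T'|}\,d\Lambda\le\frac{\mathcal E(f,f)}r,\qquad\int g^2\,d(\mu\circ T^{-1})=\int f^2\,d\mu .$$

Now apply (2.1). $\square$

## 3. The $L^q$-spectrum and the upper bound

In this section $\varrho$ is any Borel probability measure on $[0,1]$. For $n\ge1$ and $q\ge 0$ set

$$Z_n(q):=\sum_{Q\in\mathcal D_n}\big(2^{-n}\varrho(Q)\big)^q=2^{n(\beta_n(q)-q)}.$$

We have $Z_n(q_n)=1$ and $2^{-n}\varrho(Q)\le2^{-n}$. Therefore

$$Z_n(q)\ge2^{n(q_n-q)}\ \text{ if }q\le q_n,\qquad Z_n(q)\le2^{n(q_n-q)}\ \text{ if }q\ge q_n.\tag{3.1}$$

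Thus $Z_n(q)$ decays exponentially if $q>q_\varrho$, and grows exponentially along a subsequence if $q<q_\varrho$. In other words, $\beta_\varrho(q)-q$ changes sign at $q_\varrho$. Since $\operatorname{card}\mathcal D_n\le2^n+1$, the Cauchy–Schwarz inequality gives $Z_n(1/2)\le\sqrt2$. Hence $q_\varrho\le1/2$.

**Proposition 3.1.** *For $q_\varrho<p\le1$ we have $C_p:=\sum_k(\lambda^k_\varrho)^{-p}<\infty$. In particular, $F_\varrho$ is finite and $\overline s_\varrho\le q_\varrho$.*

*Proof.* For each dyadic interval $Q\subset(0,1]$, let

$$e_Q(t):=\Lambda(Q)^{-1/2}\operatorname{dist}(t,\mathbb R\setminus Q).$$

The derivatives $e_Q'$ are the Haar functions, an orthonormal basis of the mean-zero functions in $L^2([0,1])$. So $(e_Q)$ is an orthonormal basis of $H_0^1([0,1])$. As $e_Q^2\le\Lambda(Q)\mathbf 1_Q$, Lemma 2.1 with $h(s)=s^p$ gives

$$C_p\le\sum_Q\big(\Lambda(Q)\varrho(Q)\big)^p\le1+\sum_{n\ge1}Z_n(p)<\infty .$$

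Finally, $N_\varrho(x)\le F_\varrho(x)\le C_px^p$. $\square$

## 4. Iterated function systems and weak Gibbs measures

A *non-trivial $\mathcal C^1$-IFS* is a finite family of $\mathcal C^1$-maps $T_i:[0,1]\to[0,1]$, $i\in I$, without a common fixed point, such that

$$0<a\le|T_i'|\le b<1$$

for some constants $a,b$. It satisfies the *OSC* if there is a non-empty open set $U\subset[0,1]$ whose images $T_i(U)$ are pairwise disjoint subsets of $U$.

For a word $u=u_1\cdots u_m$ over $I$, write $|u|:=m$, $u^-:=u_1\cdots u_{m-1}$, $T_u:=T_{u_1}\circ\dots\circ T_{u_m}$ and $J_u:=T_u([0,1])$. Let $[u]\subset I^{\mathbb N}$ be the cylinder of $u$. The empty word corresponds to the identity map. The coding map $\pi:I^{\mathbb N}\to[0,1]$ sends $\omega$ to the only point of $\bigcap_mJ_{\omega_1\cdots\omega_m}$. It satisfies $\pi(u\omega)=T_u(\pi\omega)$, so $\pi([u])\subset J_u$.

Let $\sigma$ be the shift. For continuous $f:I^{\mathbb N}\to\mathbb R$, put

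$$S_mf:=\sum_{j<m}f\circ\sigma^j,\qquad L_fg(\omega):=\sum_{i\in I}e^{f(i\omega)}g(i\omega).$$

If a probability measure $\eta$ satisfies $L_f^*\eta=\theta\eta$, then applying this relation $|u|$ times to $\mathbf 1_{[u]}g$, with $g$ bounded and Borel, gives

$$\theta^{|u|}\int_{[u]}g\,d\eta=\int e^{S_{|u|}f(u\omega)}g(u\omega)\,d\eta(\omega).\tag{4.1}$$

From now on, $\psi$ is a continuous potential with $L_\psi\mathbf 1=\mathbf 1$, and $\nu$ is a probability measure with $L_\psi^*\nu=\nu$. As in [KN22b], we call $\varrho:=\nu\circ\pi^{-1}$ a *weak Gibbs measure* for the IFS. By (4.1), $\nu([u])$ is an average of the function $\omega\mapsto e^{S_{|u|}\psi(u\omega)}$. In particular it is positive.

Let $\varphi(\omega):=\log|T'_{\omega_1}(\pi\sigma\omega)|$ and $\xi:=\psi+\varphi$. By the chain rule, $e^{S_{|u|}\varphi(u\omega)}=|T_u'(\pi\omega)|$. The *pressure function* is

$$t\mapsto P(t\xi):=\lim_{m\to\infty}\frac1m\log\sum_{u\in I^m}\exp\Big(\sup_{[u]}\,tS_m\xi\Big).\tag{4.2}$$

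Since $\max\xi<0$, it decreases continuously and strictly from $P(0)=\log\operatorname{card}I>0$ to $-\infty$. Its zero is denoted by $z_\varrho>0$.

**Lemma 4.1.** *We have $\varrho((0,1))>0$. Hence there is at least one Dirichlet eigenvalue, and $F_\varrho(1)>0$.*

*Proof.* Two of the maps have different fixed points, and both lie in $\pi(I^{\mathbb N})$. Their images under any one $T_i$ are distinct points of $\pi(I^{\mathbb N})$ at distance less than $1$. So some $\pi\omega$ lies in $(0,1)$. For a long prefix $u$ of $\omega$ we then have $J_u\subset(0,1)$, and $\varrho(J_u)\ge\nu([u])>0$. $\square$

Next we record the usual distortion estimate. Let $\delta_k$ be the largest oscillation of a function $\log|T_i'|$ on an interval of length at most $b^k$, or of $\psi$ on a cylinder of length $k+1$. By uniform continuity, $\delta_k\to0$. So $d_m:=\sum_{k<m}\delta_k$ is non-decreasing and $o(m)$. Adding up the terms of the chain rule and of the Birkhoff sum, we see that

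$$\log|T_u'|\quad\text{and}\quad\omega\mapsto S_{|u|}\psi(u\omega)\quad\text{have oscillation at most }d_{|u|}.\tag{4.3}$$

For $n\ge1$ define

$$W_n:=\big\{u:\ \|T_u'\|_\infty\le2^{-n}<\|T_{u^-}'\|_\infty\big\}.$$

Along the prefixes of any infinite word, $\|T_u'\|_\infty$ decreases from $1$ to $0$. So the cylinders $[u]$, $u\in W_n$, partition $I^{\mathbb N}$.

**Lemma 4.2.** *There are $\kappa_n\ge1$ with $\log\kappa_n=o(n)$ such that, for all $u\in W_n$ and $\omega\in I^{\mathbb N}$,*

$$\kappa_n^{-1}2^{-n}\le|T_u'|\le2^{-n},\qquad\kappa_n^{-1}\nu([u])\le e^{S_{|u|}\psi(u\omega)}\le\kappa_n\nu([u]).\tag{4.4}$$

*Moreover,*

$$\varrho\ge\kappa_n^{-1}\sum_{u\in W_n}\nu([u])\,\varrho\circ T_u^{-1}.\tag{4.5}$$

*Proof.* For $u\in W_n$ we have $2^{-n}<b^{|u|-1}$. Hence $|u|\le\ell n$ for an integer $\ell$ depending only on $b$. Put $\kappa_n:=a^{-1}e^{d_{\ell n}}$. By (4.3),

$$|T_u'|\ge a\min|T'_{u^-}|\ge a\,e^{-d_{\ell n}}\|T'_{u^-}\|_\infty\ge\kappa_n^{-1}2^{-n}.$$

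The second estimate in (4.4) also follows from (4.3), because $\nu([u])$ is an average of the middle term. For a Borel set $E$, formula (4.1) gives

$$\varrho(E)=\sum_{u\in W_n}\int e^{S_{|u|}\psi(u\omega)}\mathbf 1_E(T_u\pi\omega)\,d\nu(\omega).$$

Together with (4.4), this proves (4.5). $\square$

For $Q=((k-1)2^{-n},k2^{-n}]\in\mathcal D_n$, put

$$Q^*:=[(k-2)2^{-n},(k+1)2^{-n}]\cap[0,1],\qquad W(Q):=\{u\in W_n:\ J_u\cap Q\ne\emptyset\}.$$

Since $\Lambda(J_u)\le2^{-n}$ and $\pi([u])\subset J_u$ for $u\in W_n$, we have

$$J_u\subset Q^*\ \text{ for }u\in W(Q),\qquad\varrho(Q)\le\sum_{u\in W(Q)}\nu([u]).\tag{4.6}$$

## 5. Spectral dimensions and asymptotics

The two assertions of Theorem 1.1 are proved independently in Sections 5.1 and 5.2. Theorem 1.2 is proved in Section 5.3. We abbreviate $z:=z_\varrho$.

### 5.1. Weak Gibbs measures under the OSC

**Lemma 5.1.** *There is a probability measure $\eta$ on $I^{\mathbb N}$ such that $\eta([u])=\int e^{zS_{|u|}\xi(u\omega)}\,d\eta(\omega)$ for every word $u$.*

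*Proof.* By the Schauder–Tychonoff theorem, the weak\*-continuous self-map $\eta\mapsto L^*_{z\xi}\eta/\int L_{z\xi}\mathbf 1\,d\eta$ of the probability measures has a fixed point. Thus $L^*_{z\xi}\eta=\theta\eta$ for some $\theta>0$. Sum (4.1), with $g=\mathbf 1$, over $u\in I^m$. By (4.3), $S_m\xi$ oscillates by at most $2d_m=o(m)$ on each $[u]$, so $\log\theta=P(z\xi)=0$. The claim is now (4.1). $\square$

*Proof of Theorem 1.1: $q_\varrho=z_\varrho$ under the OSC.* By Lemma 5.1 and (4.4), $\eta([u])$ differs from $(2^{-n}\nu([u]))^z$ by a factor of at most $\kappa_n^{2z}$, for every $u\in W_n$. Summing gives

$$\sum_{u\in W_n}\big(2^{-n}\nu([u])\big)^z=e^{o(n)}.\tag{5.1}$$

Let $Q\in\mathcal D_n$. The sets $T_u(U)$, $u\in W(Q)$, are disjoint, lie in $Q^*$, and have Lebesgue measure at least $\kappa_n^{-1}2^{-n}\Lambda(U)$. Hence

$$\operatorname{card}W(Q)\le M_n:=3\kappa_n/\Lambda(U)=e^{o(n)}.$$

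By (4.6), $\varrho(Q)\le M_n\max_{u\in W(Q)}\nu([u])$. On the other hand, each $J_u$ with $u\in W_n$ meets at most two dyadic intervals of length $2^{-n}$, and one of them has $\varrho$-measure at least $\nu([u])/2$. These two observations give

$$\sum_{Q\in\mathcal D_n}\varrho(Q)^z\le2M_n^z\sum_{u\in W_n}\nu([u])^z,\qquad\sum_{u\in W_n}\nu([u])^z\le2^zM_n\sum_{Q\in\mathcal D_n}\varrho(Q)^z .$$

With (5.1) we obtain $\log Z_n(z)=o(n)$. By (3.1), $n|q_n-z|\le|\log_2Z_n(z)|$. Therefore $q_n\to z$. $\square$

### 5.2. Weak Gibbs measures with overlaps

No separation condition is assumed in this subsection.

**Proposition 5.2** (Renewal inequality). *For all $n\ge1$ and $x>0$,*

$$3F_\varrho(x)\ge\sum_{Q\in\mathcal D_n}F_\varrho(t_Qx),\qquad\text{where }t_Q:=\kappa_n^{-2}2^{-n}\varrho(Q).$$

*Proof.* Fix $Q\in\mathcal D_n$. Put $w_u:=\kappa_n^{-1}\nu([u])$ for $u\in W(Q)$, and let $w$ be the sum of these weights. By (4.5), $\varrho\ge\sum_{u\in W(Q)}w_u\,\varrho\circ T_u^{-1}$. By (4.6), $w\ge\kappa_n^{-1}\varrho(Q)$, and each of these $T_u$ maps $[0,1]$ into $Q^*$. Apply Lemma 2.2(1), and then Lemma 2.2(3) with $r=\kappa_n^{-1}2^{-n}$:

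$$F_{\varrho,Q^*}(x)\ \ge\sum_{u\in W(Q)}\frac{w_u}w\,F_{\varrho\circ T_u^{-1},Q^*}(wx)\ \ge\ F_\varrho\big(\kappa_n^{-1}2^{-n}wx\big)\ \ge\ F_\varrho(t_Qx).$$

Now split $\mathcal D_n$ into three classes according to the index $k$ modulo $3$. Within each class the intervals $Q^*$ have disjoint interiors. So Lemma 2.2(2) gives $\sum_{Q\in\mathcal D_n}F_{\varrho,Q^*}(x)\le3F_\varrho(x)$. $\square$

*Proof of Theorem 1.1: $\underline s_\varrho=\overline s_\varrho=q_\varrho$.* By Proposition 3.1, it remains to show that $\underline s_\varrho\ge q_\varrho$. Lemma 4.1 gives $\underline s_\varrho\ge0$, so we may assume $q_\varrho>0$. Fix

$$0<q<q_\varrho<p<1.$$

The numbers $Z_n(q)$ grow exponentially along a subsequence, while $\log\kappa_n=o(n)$. So we can fix one $n$ with

$$\sum_{Q\in\mathcal D_n}t_Q^{\,q}=\kappa_n^{-2q}Z_n(q)\ge3 .$$

All $t_Q$ lie in $(0,1/2]$. Let $t_0$ be the smallest of them, and put $c:=t_0^{\,q}F_\varrho(1)\in(0,\infty)$. We claim that

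$$F_\varrho(x)\ge cx^q\qquad\text{for all }x\ge1.\tag{5.2}$$

On $[1,1/t_0]$ this follows from monotonicity. Suppose it holds on $[1,X]$ with $X\ge1/t_0$, and let $X<x\le2X$. Then every $t_Qx$ lies in $[1,X]$, and Proposition 5.2 gives

$$F_\varrho(x)\ge\frac c3\sum_{Q\in\mathcal D_n}t_Q^{\,q}x^q\ge cx^q .$$

By induction, (5.2) follows.

It remains to return from $F_\varrho$ to $N_\varrho$. For $\lambda>y>0$ we have $\lambda^{-1}\le y^{p-1}\lambda^{-p}$. Splitting the sum in (2.2) at $y$ and using Proposition 3.1, we obtain

$$cx^q\le F_\varrho(x)\le N_\varrho(y)+C_p\,x\,y^{p-1}\qquad(x\ge1,\ y>0).$$

For large $y$, choose $x:=\big(c\,y^{1-p}/(2C_p)\big)^{1/(1-q)}\ge1$. The last term then equals $cx^q/2$, so $N_\varrho(y)\ge cx^q/2$. Hence

$$\underline s_\varrho\ge q\,\frac{1-p}{1-q}.$$

Letting $p$ and $q$ tend to $q_\varrho\le1/2$ finishes the proof. $\square$

### 5.3. Gibbs measures for $\mathcal C^{1+\gamma}$-IFS under the OSC

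*Proof of Theorem 1.2.* Under the Hölder assumptions the $\delta_k$ decay geometrically, so $d:=\sup_md_m<\infty$. Put $\tau_u:=\nu([u])\Lambda(J_u)$. By (4.3), $\tau_u\asymp e^{S_{|u|}\xi(u\omega)}$ uniformly in $u$ and $\omega$. Hence $\tau_u\asymp\tau_{u^-}$, and Lemma 5.1 gives $\eta([u])\asymp\tau_u^z$.

For $0<t<1$, the cylinders of the words in

$$\Gamma_t:=\{u:\ \tau_u\le t<\tau_{u^-}\}$$

partition $I^{\mathbb N}$, and $\tau_u\asymp t$ on $\Gamma_t$. Summing $\eta([u])$ over $\Gamma_t$ gives $\operatorname{card}\Gamma_t\asymp t^{-z}$. By the OSC, the intervals $J_u$, $u\in\Gamma_t$, have disjoint interiors.

For the lower bound, (4.1) and (4.3) give $\varrho\ge e^{-d}\nu([u])\,\varrho\circ T_u^{-1}$ and $|T_u'|\ge e^{-d}\Lambda(J_u)$. By (2.1) and Lemma 2.2(3),

$$N_{\varrho,J_u}(x)\ge N_\varrho(e^{-2d}\tau_ux).$$

By Lemma 4.1, there is a constant $C$, independent of $t$, such that the right-hand side is at least $1$ for $x=C/t$ and all $u\in\Gamma_t$. Lemma 2.2(2) then yields $N_\varrho(C/t)\ge\operatorname{card}\Gamma_t$.

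For the upper bound, consider the functions $f\in H_0^1([0,1])$ that vanish at the endpoints of all $J_u$, $u\in\Gamma_t$. They form a subspace of codimension at most $2\operatorname{card}\Gamma_t$. For such $f$, the Cauchy–Schwarz inequality gives

$$\int f^2d\varrho\le\sum_{u\in\Gamma_t}\nu([u])\max_{J_u}f^2\le\sum_{u\in\Gamma_t}\tau_u\int_{J_u}(f')^2\,d\Lambda\le t\,\mathcal E(f,f).$$

Any $V$ admissible in (2.1) for $x=1/(2t)$ therefore meets this subspace only in $0$. Thus $N_\varrho(1/(2t))\le2\operatorname{card}\Gamma_t$. The two bounds together give $N_\varrho(x)\asymp x^z$. $\square$
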